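\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}_{\infty}}

\begin{document}
\title[Central measures and weight polytopes]{Central measures on Littelmann
paths and weight polytopes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor powers of an irreducible representation of a simple Lie algebra
define two multiplicative graphs, one for the weights and one for the
irreducible components. Handelman identified their minimal boundaries with the
weight polytope and its dominant part, and Lecouvey and Tarrago made both
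homeomorphisms explicit. We give a short proof of the explicit theorem. It
rests on the observation that an extremal central random path in the Weyl
chamber, restarted at a suitable remote vertex, no longer feels the walls.
Apart from textbook facts, the proof only uses Littelmann's path model.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra of rank $d$, with dominant
Weyl chamber $\Delta\subset\R^{d}$, and let $V(\delta)$ be its irreducible
representation of highest weight $\delta$. Littelmann's model \cite{Lit}
encodes $V(\delta)$ by a finite set $B(\delta)$ of paths in $\R^{d}$. A random
infinite concatenation of these paths is central when two initial segments with
the same length and the same end are always equally likely. The laws of such
random paths form a convex set $\Hc(\R^{d})$. Allowing only the trajectories
contained in $\Delta$ gives a second convex set $\Hc(\Delta)$, which contains
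the laws of the conditioned paths studied in \cite{LLP}.

Building on the work of Price \cite{Pr1,Pr2}, Handelman \cite{Han1,Han2} showed
that the sets of extreme points $\partial\Hc(\R^{d})$ and $\partial\Hc(\Delta)$
are homeomorphic to the weight polytope $K(\delta)$ and to
$K(\delta)^{+}=K(\delta)\cap\Delta$. Lecouvey and Tarrago \cite{LT} then found
an independent proof, which expresses the extremal measures in terms of Weyl
characters and labels each of them by its drift.

The purpose of this paper is to give a simpler proof of the theorem of Lecouvey
and Tarrago, including the explicit formulas and the boundary of the polytope
(Theorem \ref{main}). As in both earlier proofs, the difficulty is to show that
every extremal harmonic function $f$ in the chamber comes from the
unconstrained model. We do so by a direct construction. When $\mu$ is far from
the walls, a path of length $n$ issued from $\mu$ cannot leave $\Delta$. Hence
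\[
\gamma\longmapsto\frac{f(\mu+\gamma,N+n)}{f(\mu,N)}
\]
defines a central distribution on \emph{all} paths of length $n$. It is
nonnegative by construction, and the multiplicativity of $f$ shows that it
gives back $f$. The only obstacle is that $f$ may vanish at all the vertices
far from the walls. We remove it by proving that the support of $f$ is
increasing for the dominance order. This forces each wall either to be
avoidable or to impose no constraint.

\medskip

Section \ref{Sec_frame} introduces central measures and recalls, with its
proof, the ring theorem of Kerov and Vershik. In Section \ref{Sec_Lit} we state
the theorem and compare our argument with the earlier ones. Unconstrained paths
are treated in Section \ref{Sec_free}, and the construction above is carried
out in Section \ref{Sec_chamber}. Section \ref{Sec_drift} separates the
measures obtained by a law of large numbers and completes the proof.

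\section{Probabilistic framework}\label{Sec_frame}

\subsection{Central measures and harmonic functions}

Let $B$ be a finite set of paths $b:[0,1]\to\R^{d}$ with $b(0)=0$, and let
$\Omega\subset\R^{d}$ contain $0$. Among the concatenations of elements of $B$
which start at $0$ and stay in $\Omega$, let $\Gamma_{\infty}(\Omega)$ be the
set of infinite ones, and $\Gamma_{\Omega}(\lambda,n)$ the set of those with
$n$ steps and end $\lambda$. The pairs $(\lambda,n)$ such that
$\Gamma_{\Omega}(\lambda,n)\neq\emptyset$ are the \emph{vertices} of the growth
graph $\mathcal{G}(\Omega)$. For a finite path $\tau$, let
$\Gamma_{\Omega}(\tau)\subset\Gamma_{\infty}(\Omega)$ be the cylinder of paths
beginning with $\tau$.

A probability measure on $\Gamma_{\infty}(\Omega)$ is \emph{central} if, for
each vertex $(\lambda,n)$, the cylinders $\Gamma_{\Omega}(\tau)$ with
$\tau\in\Gamma_{\Omega}(\lambda,n)$ have a common mass $f(\lambda,n)$. The set
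$\Hc(\Omega)$ of central measures carries the topology of convergence on
cylinders, and its set of extreme points $\partial\Hc(\Omega)$ is the
\emph{minimal boundary}. By Kolmogorov's extension theorem, central measures
correspond to the nonnegative functions $f$ on the vertices such that
\begin{equation}\label{harmonic}
f(0,0)=1,\qquad
f(\lambda,n)=\sum_{b\in B,\ \lambda+b\subset\Omega}f(\lambda+b(1),n+1).
\end{equation}

\subsection{The ring theorem}\label{Sub_ring}

We call $\mathcal{G}(\Omega)$ \emph{multiplicative} if its vertices index a
basis $(v_{\lambda,n})$ of a commutative real algebra $R$, with nonnegative
structure constants and $v_{0,0}=1$, and if some $\chi\in R$ satisfies
\[
\chi\,v_{\lambda,n}=\sum_{b\in B,\ \lambda+b\subset\Omega}v_{\lambda+b(1),n+1}
\]
for all vertices. Setting $f(v_{\lambda,n})=f(\lambda,n)$ then identifies
$\Hc(\Omega)$ with the set of \emph{states} of $R$. These are the linear forms
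$f$ which are nonnegative on the basis and satisfy $f(1)=1$ and
$f(\chi x)=f(x)$ for all $x\in R$. Since
\begin{equation}\label{power}
\chi^{n}=\sum_{\lambda}\#\Gamma_{\Omega}(\lambda,n)\,v_{\lambda,n},
\end{equation}
a state maps the basis into $[0,1]$. The states thus form a compact metrizable
set for pointwise convergence. So does the subset $\Mult(R)$ of states which
are algebra morphisms.

The next result is due to Kerov and Vershik (see \cite[Section 8]{GO}). We
include the usual proof.

\begin{proposition}\label{ring}
Every state $f$ can be written $f=\int g\,d\pi(g)$ with $\pi$ a probability
measure on $\Mult(R)$. If $f\in\Mult(R)$, then $\pi$ is necessarily the Dirac
mass at $f$. The extreme states are exactly the elements of $\Mult(R)$.
\end{proposition}

\begin{proof}
Let $f$ be extreme and $v=v_{\lambda,n}$. By \eqref{power}, the forms
$x\mapsto f(vx)$ and $x\mapsto f((\chi^{n}-v)x)$ are nonnegative multiples of
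states, and their sum is $f$. The first one is therefore proportional to $f$,
that is $f(vx)=f(v)f(x)$. So the compact set $\Mult(R)$ contains the extreme
states, and the Krein--Milman theorem gives the integral representation.

If $f=\int g\,d\pi(g)$ is multiplicative, then
$\int(g(v)-f(v))^{2}d\pi(g)=f(v^{2})-f(v)^{2}=0$ for each basis element $v$, so
$\pi$ is the Dirac mass at $f$. If moreover $f=(f_{1}+f_{2})/2$, this applies
to the average of two measures representing $f_{1}$ and $f_{2}$, whence
$f_{1}=f_{2}=f$.
\end{proof}

\section{Littelmann paths and the weight polytope}\label{Sec_Lit}

\subsection{Background}

We write $\alpha_{1},\dots,\alpha_{d}$ for the simple roots of $\mathfrak{g}$,
$W$ for the Weyl group, $P$ for the weight lattice, and
$Q^{+}=\sum_{i}\mathbb{Z}_{\geq0}\alpha_{i}$. The relation $\nu\leq\lambda$
means $\lambda-\nu\in Q^{+}$. For a dominant weight $\lambda$, let
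$\Pi_{\lambda}$ be the set of weights of $V(\lambda)$ and
$s_{\lambda}=\sum_{\gamma}K_{\lambda,\gamma}e^{\gamma}$ its character. We use
the following textbook facts \cite{Hum}.
\begin{itemize}
\item The character $s_{\lambda}$ is $W$-invariant. Each
$\gamma\in\Pi_{\lambda}$ satisfies $\gamma\leq\lambda$, and
$\gamma-\alpha_{i}\in\Pi_{\lambda}$ if $\langle\gamma,\alpha_{i}\rangle>0$.
\item If $\nu\leq\lambda$ are both dominant, then
$\Pi_{\nu}\subset\Pi_{\lambda}$.
\item The module $V(\lambda)\otimes V(\mu)$ contains $V(\lambda+\mu)$, and all
its weights are $\leq\lambda+\mu$.
\item The dimension of $V(\lambda)$ is a polynomial in $\lambda$.
\end{itemize}
Littelmann's root operators, applied to a path in $\Delta$ from $0$ to
$\lambda$, generate a finite set of paths $B(\lambda)$. By \cite{Lit}, for all
dominant weights $\lambda$ and $\mu$,
\begin{equation}\label{LR}
s_{\lambda}=\sum_{b\in B(\lambda)}e^{b(1)},\qquad
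s_{\mu}s_{\lambda}=\sum_{b\in B(\lambda),\ \mu+b\subset\Delta}s_{\mu+b(1)}.
\end{equation}
Moreover, if $b\in B(\lambda)$ and $\langle b(u),\alpha_{i}\rangle<0$ for some
$u\in[0,1]$, then the raising operator $e_{i}$ is defined on $b$, and
$e_{i}b\in B(\lambda)$ ends at $b(1)+\alpha_{i}$.

\subsection{Statement of the result}

From now on $B=B(\delta)$, where $\delta$ is a nonzero dominant weight (for
$\delta=0$ all the spaces in the theorem are points). Let $K(\delta)$ be the
convex hull of $\Pi_{\delta}$, and $K(\delta)^{+}=K(\delta)\cap\Delta$. As
$\mathfrak{g}$ is simple, the orbit $W\delta$ spans $\R^{d}$ and has barycenter
$0$. Hence $0$ is interior to $K(\delta)$.

For $t\in[0,1]^{d}$ and $\beta=\sum k_{i}\alpha_{i}\in Q^{+}$, put
$t^{\beta}=\prod t_{i}^{k_{i}}$, with $0^{0}=1$. Define
\[
S_{\lambda,n\delta}(t)=\sum_{\gamma\in\Pi_{\lambda}}K_{\lambda,\gamma}\,
t^{n\delta-\gamma}\quad(\lambda\leq n\delta),\qquad
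M(t)=\frac{1}{S_{\delta}(t)}\sum_{\gamma\in\Pi_{\delta}}K_{\delta,\gamma}\,
t^{\delta-\gamma}\,\gamma,
\]
where $S_{\delta}=S_{\delta,\delta}\geq1$. Following \cite{Vin,LT}, a set of
nodes of the Dynkin diagram is \emph{$\delta$-admissible} if each of its
connected components has a node $i$ with
$\langle\delta,\alpha_{i}\rangle\neq0$. Let $[0,1]_{\delta}^{d}$ be the set of
$t\in[0,1]^{d}$ such that $\supp(t)=\{i\mid t_{i}\neq0\}$ is
$\delta$-admissible. The following is Theorem 3.1 of \cite{LT}, together with
the parametrization on which it depends.

\begin{theorem}\label{main}
The map $M$ is a bijection from $[0,1]_{\delta}^{d}$ onto $K(\delta)^{+}$. For
$m\in K(\delta)$, let $w_{m}$ be the shortest element of $W$ with
$w_{m}(m)\in\Delta$, and define $t_{m}\in[0,1]_{\delta}^{d}$ by
$M(t_{m})=w_{m}(m)$.
\begin{enumerate}
\item There is a homeomorphism $m\mapsto\PP_{m}$ from $K(\delta)$ onto
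$\partial\Hc(\R^{d})$, given by
\[
\PP_{m}(\Gamma_{\R^{d}}(\tau))=
\frac{t_{m}^{\,n\delta-w_{m}(\lambda)}}{S_{\delta}(t_{m})^{n}},
\qquad\tau\in\Gamma_{\R^{d}}(\lambda,n).
\]
\item There is a homeomorphism $m\mapsto\PP_{m}^{+}$ from $K(\delta)^{+}$ onto
$\partial\Hc(\Delta)$, given by
\[
\PP_{m}^{+}(\Gamma_{\Delta}(\tau))=
\frac{S_{\lambda,n\delta}(t_{m})}{S_{\delta}(t_{m})^{n}},
\qquad\tau\in\Gamma_{\Delta}(\lambda,n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The choice of $w_{m}$ is only a normalization: any $w$ with $w(m)\in\Delta$
gives the same $t_{m}$ and, by Lemma \ref{injective}, the same $\PP_{m}$. We
quote \cite{LT} from its arXiv version of December 2016. There the exponent $n$
of the denominator in (1) is missing from the statement, but appears in the
proof.
\end{remark}

\subsection{The two graded algebras}

Inside $\R[P][z]$, let $A_{n}$ be the span of the $e^{\gamma}z^{n}$ with
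$\gamma$ a weight of $V(\delta)^{\otimes n}$. Let $A_{n}^{+}\subset A_{n}$ be
the span of the $s_{\lambda}z^{n}$ with $V(\lambda)$ a component of
$V(\delta)^{\otimes n}$. Then $A=\bigoplus_{n\geq0}A_{n}$ and
$A^{+}=\bigoplus_{n\geq0}A_{n}^{+}$ are algebras, denoted $\hat{T}_{\delta}$
and $\hat{T}_{\delta}^{+}$ in \cite{LT}, and the bases just given have
nonnegative structure constants. The algebra $A$ is generated by $A_{1}$, and
$W$ acts on it, fixing $A^{+}$ pointwise.

By \eqref{LR}, the graphs $\mathcal{G}(\R^{d})$ and $\mathcal{G}(\Delta)$ are
multiplicative, with algebras $A$ and $A^{+}$ and the same element
$\chi=s_{\delta}z$. Proposition \ref{ring} therefore gives identifications of
compact spaces
\begin{equation}\label{identification}
\partial\Hc(\R^{d})=\Mult(A),\qquad\partial\Hc(\Delta)=\Mult(A^{+}).
\end{equation}
Since $K_{\lambda,\gamma}\geq0$, restriction maps $\Mult(A)$ continuously into
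$\Mult(A^{+})$.

\subsection{The approaches of Handelman and of Lecouvey and Tarrago}

Both proofs known to us turn on the surjectivity of this restriction map.
Handelman \cite{Han1} obtains it as an extension theorem for traces of fixed
point $C^{*}$-algebras, from a finiteness property of their $K_{0}$-groups.
Lecouvey and Tarrago first extend a morphism of $A^{+}$ to a complex-valued
morphism of $A$, by the lying-over theorem. To see that it is nonnegative, they
combine plethysms of Schur functions with the theorem of \cite{AESW} on totally
positive sequences. Their parametrization also relies on Vinberg's description
of the faces of $K(\delta)$, on the construction of particular components of
$V(\delta)^{\otimes n}$, and on a local limit theorem. None of these tools is
needed here.

Several of our ingredients are borrowed. We keep from \cite{LT} the reduction
\eqref{identification}, the use of exterior powers to produce monic equations
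over $A^{+}$, the use of chains in the Dynkin diagram, and the bound of a
character by its dimension times its leading term. The homeomorphism of Section
\ref{Sec_free} is a case of Birch's theorem \cite{Bi}, that is, of the moment
map theorem for toric varieties \cite[Section 4.2]{Fu}. We reprove it by a
minimization and a sign argument, both familiar in that subject (see
\cite{RKA,MHR} for sign vectors). The decomposition of
$V(\mu)\otimes V(\lambda)$ for $\mu$ far from the walls is classical, and
multiplication by a well-chosen remote vertex also plays a part in Matveev's
proof of Kerov's conjecture \cite{Mat}. What we believe to be new is the proof
of surjectivity in Section \ref{Sec_chamber}.

\section{Minimal boundary for unconstrained paths}\label{Sec_free}

Under the measure attached to $g\in\Mult(A)$, the steps are independent, and
each equals $b$ with probability $g(b(1),1)$. Their mean displacement is
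\[
M_{g}=\sum_{\gamma\in\Pi_{\delta}}K_{\delta,\gamma}\,g(\gamma,1)\,\gamma
\in K(\delta).
\]
For $t\in[0,1]^{d}$, the formula
$g_{t}(\gamma,n)=t^{n\delta-\gamma}/S_{\delta}(t)^{n}$ defines an element of
$\Mult(A)$. So does $g_{t}\circ w$ for $w\in W$, and
$M_{g_{t}\circ w}=w^{-1}M(t)$.

\begin{proposition}\label{free}
The map $M:[0,1]_{\delta}^{d}\to K(\delta)^{+}$ is bijective. The map
$g\mapsto M_{g}$ is a homeomorphism from $\Mult(A)$ onto $K(\delta)$, with
inverse $m\mapsto g_{t_{m}}\circ w_{m}$.
\end{proposition}

We split the proof into three lemmas.

\begin{lemma}\label{injective}
The map $g\mapsto M_{g}$ is injective on $\Mult(A)$.
\end{lemma}

\begin{proof}
Suppose that $g\neq h$ and $M_{g}=M_{h}$. The numbers
$c_{\gamma}=K_{\delta,\gamma}(g(\gamma,1)-h(\gamma,1))$,
$\gamma\in\Pi_{\delta}$, are not all zero, and they satisfy $\sum c_{\gamma}=0$
and $\sum c_{\gamma}\gamma=0$. These equations have integer coefficients in a
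basis of $P$, so rational solutions are dense among the real solutions with the
same support as $c$. Hence there is an integer solution $(k_{\gamma})$ with the
same signs as $(c_{\gamma})$. In $A$ we then have
\[
x:=\prod_{k_{\gamma}>0}(e^{\gamma}z)^{k_{\gamma}}
=\prod_{k_{\gamma}<0}(e^{\gamma}z)^{-k_{\gamma}},
\]
and neither product is empty. The first expression gives $g(x)>h(x)$, and the
second gives $g(x)<h(x)$.
\end{proof}

\begin{lemma}\label{image}
We have $M([0,1]^{d})=K(\delta)^{+}$.
\end{lemma}

\begin{proof}
Fix $i$ and put
$k(\gamma)=2\langle\gamma,\alpha_{i}\rangle/\langle\alpha_{i},\alpha_{i}\rangle$.
Pairing each weight $\gamma$ with its reflection $\gamma-k(\gamma)\alpha_{i}$
gives
\[
S_{\delta}(t)\langle M(t),\alpha_{i}\rangle=
\sum_{\gamma\in\Pi_{\delta},\ k(\gamma)>0}K_{\delta,\gamma}\,t^{\delta-\gamma}
\big(1-t_{i}^{k(\gamma)}\big)\langle\gamma,\alpha_{i}\rangle\geq0,
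\]
so $M(t)\in K(\delta)^{+}$. Conversely, let $m\in\Delta$ be interior to
$K(\delta)$. The function
\[
F(u)=\sum_{\gamma\in\Pi_{\delta}}K_{\delta,\gamma}\exp\langle u,\gamma-m\rangle
\]
tends to infinity with $|u|$, so it has a global minimum on $\R^{d}$. It is the
product of a $W$-invariant function by $\exp(-\langle u,m\rangle)$, and on each
$W$-orbit $\langle u,m\rangle$ is maximal at the dominant element. The minimum
is thus attained at some $u\in\Delta$. Then
$t_{i}=\exp(-\langle u,\alpha_{i}\rangle)$ lies in $[0,1]$, and the equation
$\nabla F(u)=0$ reads $M(t)=m$. Such points $m$ are dense in $K(\delta)^{+}$,
because $0$ is interior to $K(\delta)$. Since $M([0,1]^{d})$ is compact, the
lemma follows.
\end{proof}

\begin{lemma}\label{admissible}
For each $t\in[0,1]^{d}$, there is a unique $t'\in[0,1]_{\delta}^{d}$ with
$g_{t'}=g_{t}$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $\supp(t)$ whose roots are all orthogonal to
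$\delta$. If $\gamma\in\Pi_{\delta}$ and $t^{\delta-\gamma}\neq0$, write
$\delta-\gamma=\beta+\beta'$ with $\beta$ supported on $C$ and $\beta'$ on
$\supp(t)\setminus C$. The longest element $w$ of the Weyl group of $C$ fixes
$\delta$ and $\beta'$, and sends $\beta$ to an element of $-Q^{+}$ supported on
$C$. Since $w\beta+\beta'=\delta-w\gamma\in Q^{+}$, we get $\beta=0$. So
replacing $t_{i}$ by $0$ for $i\in C$ does not change $g_{t}$. Doing this for
all such $C$ proves existence.

For uniqueness, let $t,t'\in[0,1]_{\delta}^{d}$ satisfy $g_{t}=g_{t'}=g$, and
let $t_{i}\neq0$. By admissibility, $\supp(t)$ contains a chain of distinct
nodes $i_{1},\dots,i_{r}=i$, each adjacent to the next, with
$\langle\delta,\alpha_{i_{1}}\rangle>0$. Put $\gamma_{0}=\delta$ and
$\gamma_{k}=\gamma_{k-1}-\alpha_{i_{k}}$. Then
$\langle\gamma_{k-1},\alpha_{i_{k}}\rangle>0$, so all the $\gamma_{k}$ lie in
$\Pi_{\delta}$. As $g_{t}(\gamma_{r-1},1)\neq0$, we obtain
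$t_{i}=g(\gamma_{r},1)/g(\gamma_{r-1},1)=t_{i}'$. Exchanging the roles of $t$
and $t'$ gives $t=t'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
The three lemmas show that $M:[0,1]_{\delta}^{d}\to K(\delta)^{+}$ is
bijective. For $m\in K(\delta)$, the mean of $g_{t_{m}}\circ w_{m}$ is $m$. So
$g\mapsto M_{g}$ is a continuous bijection between compact Hausdorff spaces,
with the stated inverse.
\end{proof}

\section{Minimal boundary for paths in the Weyl chamber}\label{Sec_chamber}

This section is devoted to the following extension property.

\begin{proposition}\label{extension}
Every $f\in\Mult(A^{+})$ is the restriction of an element of $\Mult(A)$.
\end{proposition}

Fix $f\in\Mult(A^{+})$. In this section, ``vertex'' means vertex of
$\mathcal{G}(\Delta)$. We set $f(\nu,n)=0$ when $(\nu,n)$ is not a vertex, and
we write $\Sigma=\{(\nu,n)\mid f(\nu,n)>0\}$.

\subsection{The support of a multiplicative state}

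\begin{lemma}\label{support}
If $(\nu,n)\in\Sigma$ and $(\lambda,n)$ is a vertex with $\nu\leq\lambda$, then
$(\lambda,n)\in\Sigma$. Moreover, $\Sigma$ is stable under addition.
\end{lemma}

\begin{proof}
Assume that $f(\lambda,n)=0$. Write $s_{\lambda}z^{n}=x_{1}+\dots+x_{D}$, where
$D=\dim V(\lambda)$ and each $x_{j}$ is a monomial $e^{\gamma}z^{n}$. For
$1\leq k\leq D$, the $k$-th elementary symmetric polynomial $E_{k}$ in the
$x_{j}$ is $z^{kn}$ times the character of $\bigwedge^{k}V(\lambda)$. This
module is a summand of $V(\lambda)^{\otimes k}$, so $E_{k}\in A^{+}$ and
\[
0\leq f(E_{k})\leq f(\lambda,n)^{k}=0.
\]
Since $\Pi_{\nu}\subset\Pi_{\lambda}$, we have
$s_{\nu}z^{n}=\sum_{j}c_{j}x_{j}$ for some reals $c_{j}$. Thus $s_{\nu}z^{n}$
is a root of
\[
\prod_{\sigma\in\mathfrak{S}_{D}}\Big(Y-\sum_{j}c_{j}x_{\sigma(j)}\Big).
\]
The nonleading coefficients of this monic polynomial are symmetric in the
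$x_{j}$ and homogeneous of positive degree. They are therefore polynomials
without constant term in $E_{1},\dots,E_{D}$, so they lie in $A^{+}$ and are
killed by $f$. Applying $f$ gives $f(\nu,n)^{D!}=0$, a contradiction.

Now let $(\nu,n),(\nu',n')\in\Sigma$. As $f(s_{\nu}s_{\nu'}z^{n+n'})>0$, some
component $V(\kappa)$ of $V(\nu)\otimes V(\nu')$ satisfies
$(\kappa,n+n')\in\Sigma$. The pair $(\nu+\nu',n+n')$ is a vertex and
$\kappa\leq\nu+\nu'$, so this pair lies in $\Sigma$ by the first part.
\end{proof}

\subsection{Translation to a remote vertex}

\begin{lemma}\label{translation}
For each $n\geq0$, there is $(\mu,N)\in\Sigma$ such that, for every vertex
$(\lambda,n)$,
\begin{equation}\label{key}
f(\mu,N)\,f(\lambda,n)=\sum_{\gamma\in\Pi_{\lambda}}K_{\lambda,\gamma}\,
f(\mu+\gamma,N+n).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the set of nodes $i$ such that $\langle\nu,\alpha_{i}\rangle=0$ for
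all $(\nu,k)\in\Sigma$. Since $\Sigma$ is stable under addition, it contains
elements $(\mu,N)$ for which all the $\langle\mu,\alpha_{i}\rangle$,
$i\notin I$, are as large as we wish. Choose one such that
\begin{equation}\label{far}
\langle\mu+b(u),\alpha_{i}\rangle\geq0\qquad(i\notin I,\ 0\leq u\leq1)
\end{equation}
for the finitely many paths $b\in B(\lambda)$ with $(\lambda,n)$ a vertex. By
\eqref{LR}, the right-hand side of \eqref{key} is the sum of $f(\mu+b(1),N+n)$
over all $b\in B(\lambda)$, and the left-hand side is the same sum restricted
to the $b$ with $\mu+b\subset\Delta$. We must show that the other terms vanish.

Suppose on the contrary that $\mu+b\not\subset\Delta$ and
$(\mu+b(1),N+n)\in\Sigma$. By \eqref{far}, we have
$\langle b(u),\alpha_{i}\rangle<0$ for some $u$ and some $i\in I$. Replace $b$
by $e_{i}b$, and repeat as long as the path translated by $\mu$ leaves
$\Delta$. The end increases at each step, so we reach $b'\in B(\lambda)$ with
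$\mu+b'\subset\Delta$. The difference $\beta=b'(1)-b(1)$ is a nonempty sum of
roots $\alpha_{i}$ with $i\in I$.

By \eqref{LR} the pair $(\mu+b'(1),N+n)$ is a vertex, and by Lemma
\ref{support} it lies in $\Sigma$. The definition of $I$ now shows that both
$\mu+b(1)$ and $\mu+b'(1)$ are orthogonal to $\beta$. Their difference is
$\beta$, so $\beta=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
For each $n$, take $(\mu,N)$ as in Lemma \ref{translation} and define a linear
form $h_{n}$ on $A_{n}$ by
\[
h_{n}(e^{\gamma}z^{n})=\frac{f(\mu+\gamma,N+n)}{f(\mu,N)}\geq0.
\]
Equation \eqref{key} says that $h_{n}=f$ on $A_{n}^{+}$. For $x\in A_{k}$ with
$k<n$, put $h_{n}(x)=h_{n}(\chi^{n-k}x)$. Then $h_{n}$ extends $f$ in degrees
$\leq n$, and $h_{n}(\chi x)=h_{n}(x)$ in degrees $<n$. By \eqref{power}, its
values on the basis lie in $[0,1]$. A diagonal subsequence of $(h_{n})$ thus
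converges to a state $h$ of $A$ which extends $f$.

By Proposition \ref{ring}, $h=\int g\,d\pi(g)$ with $\pi$ a probability measure
on $\Mult(A)$. Restriction gives $f=\int g|_{A^{+}}\,d\pi(g)$. Since $f$ is
multiplicative, the same proposition applied to $A^{+}$ yields $g|_{A^{+}}=f$
for $\pi$-almost every $g$.
\end{proof}

\section{Drift of the extremal paths}\label{Sec_drift}

\subsection{Law of large numbers}

For $m\in K(\delta)^{+}$ we have $w_{m}=\Id$. Let $f_{m}\in\Mult(A^{+})$ be the
restriction of $g_{t_{m}}$. Then
$f_{m}(\lambda,n)=S_{\lambda,n\delta}(t_{m})/S_{\delta}(t_{m})^{n}$, so the
central measures attached to $g_{t_{m}}$ and $f_{m}$ are the measures $\PP_{m}$
and $\PP_{m}^{+}$ of Theorem \ref{main}. Let $Z_{n}$ be the position of the
path after $n$ steps. The following result is obtained in \cite{LT} through the
Pitman transform; a direct comparison suffices.

\begin{proposition}\label{LLN}
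For $m\in K(\delta)^{+}$, we have $Z_{n}/n\to m$ almost surely under
$\PP_{m}^{+}$.
\end{proposition}

\begin{proof}
Let $(\lambda,n)$ be a vertex of $\mathcal{G}(\Delta)$. Since
$t_{m}\in[0,1]^{d}$, we have
$f_{m}(\lambda,n)\leq\dim V(\lambda)\,g_{t_{m}}(\lambda,n)$. Together with
$\Gamma_{\Delta}(\lambda,n)\subset\Gamma_{\R^{d}}(\lambda,n)$, this gives
\[
\PP_{m}^{+}(Z_{n}=\lambda)\leq\dim V(\lambda)\,\PP_{m}(Z_{n}=\lambda).
\]
As $\lambda\in nK(\delta)$, the factor $\dim V(\lambda)$ is bounded by a
polynomial in $n$. Under $\PP_{m}$, the vector $Z_{n}$ is a sum of $n$
independent bounded vectors of mean $m$. For each $\varepsilon>0$, the
probability $\PP_{m}(|Z_{n}/n-m|>\varepsilon)$ thus decays exponentially, by
Hoeffding's inequality \cite{Hoe}. Hence
$\sum_{n}\PP_{m}^{+}(|Z_{n}/n-m|>\varepsilon)<\infty$, and the Borel--Cantelli
lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

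In view of \eqref{identification}, the assertion on $M$ and part (1) are
Proposition \ref{free}.

For part (2), consider the map $m\mapsto f_{m}$ from $K(\delta)^{+}$ to
$\Mult(A^{+})$. It is continuous by Proposition \ref{free} and injective by
Proposition \ref{LLN}. By Propositions \ref{extension} and \ref{free}, any
$f\in\Mult(A^{+})$ is the restriction of $g_{t_{m}}\circ w_{m}$ for some
$m\in K(\delta)$. Since $W$ fixes $A^{+}$ pointwise, $f=f_{w_{m}(m)}$. The map
is therefore a continuous bijection between compact Hausdorff spaces, hence a
homeomorphism. \qed

\end{document}
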